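\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{corinf}{Corollary \ref{infinite}}
\newtheorem*{corsas}{Corollary \ref{sasaki}}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\id}{\mathrm{id}}

\title{Equivalent contact structures on Boothby-Wang 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Boothby-Wang contact structure does not determine its symplectic base. Suppose that two simply-connected symplectic 4-manifolds have the same intersection form, symplectic class and canonical class. If the symplectic forms are multiplied by a large integer, then the Boothby-Wang manifolds over the products with a 2-sphere of area one are contactomorphic, whatever the smooth structures and Gromov-Witten invariants of the 4-manifolds are. As an application we find a contact 7-manifold which is a Boothby-Wang fibration over infinitely many pairwise deformation inequivalent symplectic manifolds.
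\end{abstract}

\maketitle

\section{Introduction}

A contact form is called {\em regular} if its Reeb flow is a free circle action. By the theorem of Boothby and Wang \cite{BW}, the regular contact forms of period one on closed manifolds are the connections on circle bundles whose curvature is an integral symplectic form on the base. The contact form determines this base. Here we ask whether the underlying contact structure already does. In dimension three the answer is yes \cite{BK}. Earlier work in higher dimensions points in the same direction. Eliashberg, Givental and Hofer \cite[Section 2.9]{EGH} related the symplectic field theory of a Boothby-Wang manifold to the Gromov-Witten invariants of its base and used this to distinguish contact structures. M.~J.~D.~Hamilton \cite{Ha} showed that in dimension five contact homology detects, in most cases, the divisibility of the canonical class of the base. See also \cite{BP}. We will show that in dimension seven the answer is no.

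Our bases are the products which appear in Donaldson's four-six question. Exotic 4-manifolds become diffeomorphic after taking the product with $S^2$. However, Y.~Ruan \cite{Ru} discovered that the product symplectic forms can remain inequivalent, see also \cite{RT,IP}. By a theorem of A.~Hirschi and L.~Wang \cite{HW}, the deformation class of $M\times S^2$ determines the Gromov-Witten invariants of a simply-connected symplectic 4-manifold $M$ and, if $b_2^+>1$, its Seiberg-Witten invariants. Our main result says that the Boothby-Wang contact structure loses this information. Let $\sigma$ denote the Fubini-Study form on $\CP^{n-1}$ for which lines have area one.

\begin{mainthm}
Let $(M_0,\omega_0)$ and $(M_1,\omega_1)$ be closed simply-connected symplectic 4-manifolds with integral symplectic classes and canonical classes $K_0,K_1$. Suppose that there is an isometry $\theta\colon H^2(M_0)\to H^2(M_1)$ of the intersection forms with
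\[
\theta[\omega_0]=[\omega_1],\qquad \theta K_0=K_1,
\]
and let $n\geq 2$. Then for all sufficiently large integers $k$ the Boothby-Wang manifolds over
\[
(M_0\times\CP^{n-1},k\omega_0+\sigma)\quad\text{and}\quad (M_1\times\CP^{n-1},k\omega_1+\sigma)
\]
are contactomorphic.
\end{mainthm}

The main case is $n=2$, where we get contact 7-manifolds. In Section \ref{sect applications} we derive the following consequences.

\begin{corinf}
There is a closed simply-connected contact 7-manifold whose contact structure is defined by infinitely many regular contact forms with pairwise deformation inequivalent symplectic bases.
\end{corinf}

\begin{corsas}
For every $l\geq 1$ there is a closed simply-connected contact 7-manifold with $l$ compatible regular Sasakian structures whose quotients are pairwise not symplectically deformation equivalent.
\end{corsas}

In these examples the bases have different Gromov-Witten invariants. Hence no invariant of the contact structure, from symplectic field theory or elsewhere, can recover the Gromov-Witten invariants of the base in general. We have not found an earlier example in the literature of a contact manifold which is a Boothby-Wang fibration over two non-symplectomorphic bases.

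Some flexibility is to be expected for large $n$, since products with large projective spaces are a known source of subcritical Stein manifolds \cite{BC}. For $n=2$, however, the contact manifold has no subcritical filling, see Remark \ref{no subcritical}. We use instead that $M_0$ and $M_1$ contain Donaldson divisors with the same neighbourhood, so that they differ only in a Weinstein domain $F$. For large $k$, the part of the 7-manifold over $F$ is the complement of a thin tube around a contact submanifold of codimension four in the boundary of a subcritical domain. Both the domain and the submanifold satisfy an $h$-principle. We recall these $h$-principles in Section \ref{sect flexible} and describe the tube in Section \ref{sect BW}. In Section \ref{sect replace} we prove a general theorem about replacing Weinstein domains, and in Section \ref{sect four} we apply it to Donaldson divisors.

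Several ideas in the proof have precedents. Exotic Stein 4-manifolds which become equivalent as pages of contact open books appear in \cite{OvK,Ya}. Flexible Weinstein $h$-cobordisms were used to compare contact manifolds by S.~Courte \cite{Co}, and cobordisms to a common contact manifold by O.~Lazarev \cite{La}. The use of bordism theory to construct Weinstein cobordisms follows \cite{BCS}.

\section{Flexible Weinstein manifolds and contact embeddings}\label{sect flexible}

Homology and cohomology have integer coefficients unless stated otherwise, and $I=[0,1]$. Contact structures are co-oriented and contactomorphisms preserve the co-orientation. In homotopical statements we do not distinguish between non-degenerate 2-forms and almost complex structures.

A Weinstein cobordism of dimension $2m$ is {\em subcritical} if all its handles have index less than $m$. It is {\em flexible} if it is a composition of elementary cobordisms whose $m$-handles are attached along loose Legendrian links. Subcritical cobordisms are flexible, and so are compositions of flexible cobordisms. The following results are due to Eliashberg and Cieliebak-Eliashberg, see \cite[Chapters 13 and 14]{CE} and the survey \cite{CE2}.

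\begin{thm}\label{CE} Let $m\geq 3$.
\begin{enumerate}
\item Let $\mathcal{C}$ be a $2m$-dimensional cobordism obtained from a closed contact manifold $(X,\xi)$ by attaching handles of index at most $m$. Let $J$ be an almost complex structure on $\mathcal{C}$ which is compatible with $\xi$ along $X$. Then $\mathcal{C}$ has a flexible Weinstein structure with handles of the same indices, which induces $\xi$ and is homotopic to $J$ relative to $X$. If the handles are subcritical and attached away from a closed set $N\subset X$, on whose neighbourhood $J$ is the structure of the symplectization, then the construction and the homotopy take place away from $N$.
\item Two flexible Weinstein structures on a compact $2m$-dimensional domain are Weinstein homotopic if their symplectic forms are homotopic through non-degenerate 2-forms.
\item If a flexible Weinstein cobordism of dimension $2m$ is diffeomorphic to a product, then its two ends are contactomorphic.
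\end{enumerate}
\end{thm}

The last sentence of (1) is contained in the proof of the existence theorem: the handles are attached one at a time along isotropic spheres, and the $h$-principle which provides these spheres can be applied in the complement of $N$. Part (3) is the Weinstein $h$-cobordism theorem combined with Gray stability.

Almost complex structures in dimension $2m$ and almost contact structures in dimension $2m-1$ are, up to homotopy, sections of bundles with fibre $\Gamma_m=SO(2m)/U(m)$. For $m\geq 4$ the inclusion $\Gamma_m\to SO/U$ is 7-connected and
\begin{equation}\label{Gamma}
\pi_2(\Gamma_m)=\Z,\qquad \pi_j(\Gamma_m)=0\quad\text{for } j=1,3,4,5.
\end{equation}
The group $\pi_2(\Gamma_m)$ is detected by the first Chern class.

A {\em formal isocontact embedding} of a contact manifold $Y$ into a contact manifold $X$ is an embedding $f$ together with a homotopy of monomorphisms $TY\to TX$ over $f$, from $df$ to a monomorphism which respects the contact hyperplanes and their conformal symplectic structures. We need the one-parameter version of Gromov's $h$-principle, see \cite[Section 3.4.3]{Gr} and \cite[Section 12.3]{EM}.

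\begin{thm}\label{Gromov}
Suppose that $Y$ is closed and $\dim X\geq\dim Y+4$. Then every path of formal isocontact embeddings of $Y$ into $X$ between two isocontact embeddings is homotopic, with fixed endpoints, to a path of isocontact embeddings.
\end{thm}

We have to extend this to thin neighbourhoods. Let
\[
\mu=\frac{1}{2\pi}\sum_{j=1}^n(x_jdy_j-y_jdx_j)
\]
be the Liouville form on $\C^n$ whose Reeb flow on the unit sphere has period one. It is unitarily invariant, so it defines a 1-form on the total space of every flat Hermitian vector bundle. If $V$ is such a bundle over a closed contact manifold $(Y,\alpha)$, then $\gamma=\alpha+\mu$ is a contact form on $V$. We set
\[
\zeta=\ker\gamma,\qquad N_\epsilon=\{v\in V\mid |v|^2\leq\epsilon\},\qquad N=N_{1/2}.
\]

\begin{lem}\label{tube}
Suppose that $V$ has rank $n\geq 2$. Let $e_t\colon N\to X$ be a smooth isotopy of embeddings into a closed contact manifold $(X,\xi)$ of the same dimension. Assume that $e_0$ and $e_1$ are contact embeddings and that the loop $e_t^*\xi$ is contractible in the space of almost contact structures on $N$. Then there is a contact isotopy $\chi_t$ of $X$ with $\chi_0=\id$ such that
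\begin{enumerate}
\item $\chi_1e_0=e_1$ on $N_\epsilon$ for some $\epsilon>0$,
\item the paths of maps $\chi_te_0|_Y$ and $e_t|_Y$ are homotopic with fixed endpoints.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a contraction $\zeta_{t,s}$ with $\zeta_{t,0}=e_t^*\xi$ and $\zeta_{t,s}=\zeta$ if $s=1$ or $t\in\{0,1\}$. By homotopy lifting there are automorphisms $\Phi_{t,s}$ of $TN$ with $\Phi_{t,s}^*\zeta_{t,0}=\zeta_{t,s}$ which are the identity if $s=0$ or $t\in\{0,1\}$. The restrictions of $de_t\circ\Phi_{t,s}$ to $TY$ form a path of formal isocontact embeddings, and $de_t\circ\Phi_{t,1}$ identifies $V$ with their conformal symplectic normal bundles.

By Theorem \ref{Gromov} this path can be deformed into a path $f_t$ of isocontact embeddings from $e_0|_Y$ to $e_1|_Y$. Carrying the identifications along, we get isomorphisms $\beta_t$ from $V$ to the conformal symplectic normal bundle of $f_t$, where $\beta_0$ and $\beta_1$ are induced by $e_0$ and $e_1$. The contact isotopy extension theorem \cite[Section 2.6]{Ge} gives a contact isotopy $\chi_t$ with $\chi_te_0|_Y=f_t$. Thus (2) holds.

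The germ $g=e_1^{-1}\chi_1e_0$ along $Y$ is contact and fixes $Y$ pointwise. Its differential along $Y$ is therefore $\id\oplus G$ for a symplectic automorphism $G$ of $V$. After rescaling, $\beta_t^{-1}\circ d\chi_t\circ\beta_0$ is a path $G_t$ of symplectic automorphisms from the identity to $G$. Choose germs of diffeomorphisms $g_t$ from the identity to $g$ which fix $Y$ and have differential $\id\oplus G_t$ along $Y$. At the points of $Y$ we have $g_t^*\gamma=\gamma$ and $d(g_t^*\gamma)=d\gamma$. Hence the forms $(1-s)\gamma+s\,g_t^*\gamma$ are contact near $Y$, and Gray's argument in the parameter $s$ gives germs $h_t$ fixing $Y$ with $h_t^*g_t^*\zeta=\zeta$. For $t=0,1$ the contact structure does not depend on $s$, so $h_0=h_1=\id$.

It follows that $g_th_t$ is a path of contact germs from the identity to $g$. We cut off its Hamiltonian and transfer it to $X$ by $e_1$. This gives a contact isotopy $\rho_t$ which fixes $e_1(Y)$ and satisfies $\rho_1=e_1ge_1^{-1}$ near $e_1(Y)$. The isotopy $\rho_t^{-1}\chi_t$ has both properties.
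\end{proof}

\section{The Boothby-Wang construction for products}\label{sect BW}

Let $(M,\omega)$ be a closed simply-connected symplectic 4-manifold with integral symplectic class. Let $L\to M$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-2\pi i\omega$. Since $M$ is simply-connected, the pair $(L,\nabla)$ is unique up to isomorphism. We fix an integer $n\geq 2$.

\begin{defn}
For $k\geq 1$ let $X_k(M)$ be the unit sphere bundle of $E_k=L^{-k}\otimes\C^n$. In a local unitary trivialization of $L$ with $\nabla=d-2\pi i\lambda$ we give it the contact form $k\lambda+\mu$.
\end{defn}

A change of trivialization by $e^{2\pi if}$ replaces $\lambda$ by $\lambda-df$ and $\mu$ by $\mu+k\,df$, so the form is globally defined. Its Reeb flow is the Hopf action on the fibres. Hence $X_k(M)$ is the Boothby-Wang manifold over $(M\times\CP^{n-1},k\omega+\sigma)$. It is simply-connected of dimension $2n+3$, and its contact structure is compatible with the almost complex structure $TM\oplus E_k$ on the disc bundle of $E_k$.

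\begin{rem}\label{no subcritical}
For $n=2$ the Gysin sequence shows that $H_3(X_k(M))$ is cyclic of order $k^2[\omega]^2$. The boundary of a subcritical Weinstein 8-manifold has the same third homology as a 3-dimensional complex, which is torsion free. Hence $X_k(M)$ is not subcritically fillable for $k\geq 2$.
\end{rem}

Suppose that $(F,\lambda)$ is a Weinstein domain in $M$ with $d\lambda=\omega$. Let $Y=\partial F$ and $\alpha=\lambda|_Y$. The connection $\nabla+2\pi i\lambda$ on $L|_F$ is flat and makes $V=E_k|_F$ a flat Hermitian bundle. Let $W$ be the unit disc bundle of $V$, with the corner rounded and with the Liouville form $\lambda+\mu$. This is a Weinstein domain of dimension $2n+4$ whose handles have index at most two. Its boundary contains the tubes $N_\epsilon\subset N\subset V|_Y$ from the previous section.

\begin{lem}\label{thin}
For $k\geq 3$ the part of $X_k(M)$ over $F$ is contactomorphic to $\partial W\setminus\mathrm{int}\,N_{1/k}$. Near the boundary this contactomorphism depends only on $k$, the contact manifold $(Y,\alpha)$ and the flat bundle $V|_Y$.
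\end{lem}

\begin{proof}
In flat trivializations the contact form of $X_k(M)$ is $k\lambda+\mu$. Up to the factor $k$, this is the restriction of $\lambda+\mu$ to the hypersurface $\{|v|^2=1/k\}$ in $W$. The Liouville field of $W$ is the sum of the horizontal lift of the Liouville field of $F$ and half the radial field. Its flow lines carry this hypersurface contactomorphically onto $\partial W\setminus\mathrm{int}\,N_{1/k}$. In a collar with $\lambda=e^s\alpha$, $s\leq 0$, the map is $(s,y,v)\mapsto(y,e^{-s/2}v)$.
\end{proof}

Thus increasing $k$ makes the tube thinner.

\section{Replacing a Weinstein domain}\label{sect replace}

\begin{defn}
A {\em replacement} is a finite disjoint union of data of the following kind:
\begin{enumerate}
\item Two connected 4-dimensional Weinstein domains $(F_0,\lambda_0)$ and $(F_1,\lambda_1)$ whose boundaries are identified, as manifolds with contact forms, with $(Y,\alpha)$.
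\item A compact connected 5-manifold $Z$ with boundary $F_0\cup(Y\times I)\cup F_1$, such that $\pi_1(Z)$ is finite and both maps $\pi_1(F_i)\to\pi_1(Z)$ are surjective.
\item A stable complex structure on $Z$ which is given by the symplectic forms on $F_0$ and $F_1$ and is a product on $Y\times I$.
\item A flat Hermitian line bundle $(\Lambda,\nabla^\Lambda)$ on $Z$.
\end{enumerate}
\end{defn}

\begin{defn}
Two symplectic 4-manifolds $M_0,M_1$ as in Section \ref{sect BW} are {\em related} by a replacement if $M_i=F_i\cup_YR$ for one symplectic manifold $R$, and if their line bundles $(L_i,\nabla_i)$ are obtained by gluing one bundle with connection on $R$ to $(\Lambda|_{F_i},\nabla^\Lambda-2\pi i\lambda_i)$. The gluing maps along $Y$ are required to be the same for $i=0$ and $i=1$.
\end{defn}

In this situation $\overline{Z}=Z\cup(R\times I)$ is a simply-connected stably complex cobordism from $M_0$ to $M_1$. It carries a line bundle $L$ which restricts to $L_0$ and $L_1$. We set
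\[
c_k=c_1(\overline{Z})-nk\,c_1(L)\in H^2(\overline{Z}).
\]
We call $k$ {\em admissible} if $c_k$ lies in a subgroup $A\subset H^2(\overline{Z})$ which restricts isomorphically onto both $H^2(M_0)$ and $H^2(M_1)$.

\begin{thm}\label{replace}
For every replacement and every $n\geq 2$ there is an integer $k_0$ with the following property. If $M_0$ and $M_1$ are related by this replacement and $k\geq k_0$ is admissible, then $X_k(M_0)$ and $X_k(M_1)$ are contactomorphic.
\end{thm}

Note that $k_0$ does not depend on $R$. The proof uses two lemmas, in which we treat each component of the replacement separately. Let $V=\Lambda^{-k}\otimes\C^n$ and let $W_i$ be the Weinstein domain associated to $V|_{F_i}$. The boundaries of $W_0$ and $W_1$ contain the same tube $N$.

\begin{lem}\label{thickening}
There is a disc bundle $U\to Z$ of dimension $2n+4$ with two subcritical Weinstein structures $\mathfrak{W}_0,\mathfrak{W}_1$ such that:
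\begin{enumerate}
\item $\mathfrak{W}_i$ is obtained from $W_i$ by attaching handles of index at most three away from $N$. The two resulting embeddings of $N$ into $\partial U$ agree.
\item Relative to a neighbourhood of $N$, both symplectic forms are homotopic to an almost complex structure which is stably isomorphic to $TZ\oplus V$.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(Z,F_{1-i})$ is 1-connected and $Z$ has dimension five. By handle trading \cite{Wa2}, $Z$ has a handle decomposition on $F_{1-i}$ without handles of index zero or one. Turning it upside down, we obtain $Z$ from $F_i\times I$ by attaching handles of index at most three away from $Y\times I$. In particular, $Z$ has the homotopy type of a 3-dimensional complex. Since $V$ has real rank at least four, it splits as $V'\oplus\R$. We can assume that the splitting does not depend on the $I$-coordinate near $Y\times I$.

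Let $U$ be the disc bundle of $V'$. If we identify the $I$-direction with the summand $\R$, then the part of $U$ over $F_i\times I$ becomes $W_i$. Near $Y\times I$ we use the same identification for $i=0$ and $i=1$. The handles of $Z$ thicken to handles of $U$ of the same indices.

The bundle $TZ\oplus V$ defines a stable complex structure on $U$. Over a collar of $\partial Z$ it is the stabilization of the almost complex structure which agrees with that of $W_i$ near $F_i\cup(Y\times I)$. Since $\Gamma_{n+2}\to SO/U$ is 7-connected, this structure extends to an almost complex structure $J$ on $U$ in the given stable class. The manifold $F_i\times I$ deformation retracts onto $F_i\cup(Y\times I)$. Hence $J|_{W_i}$ is homotopic to the structure of $W_i$ relative to a neighbourhood of $N$. As $3<n+2$, the claim follows from Theorem \ref{CE}(1).
\end{proof}

Let $\xi_i$ be the contact structure on $\partial U$ induced by $\mathfrak{W}_i$.

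\begin{lem}\label{Psi}
There is a diffeomorphism $\Psi$ of $U$ which restricts to a contactomorphism $(\partial U,\xi_0)\to(\partial U,\xi_1)$, is the identity near $N_\epsilon$ for some $\epsilon>0$, and is homotopic to the identity relative to $Y$.
\end{lem}

\begin{proof}
By Theorem \ref{CE}(2) there is a Weinstein homotopy from $\mathfrak{W}_0$ to $\mathfrak{W}_1$. It induces a path $\xi_t$ of contact structures on $\partial U$. Together with the homotopies in Lemma \ref{thickening}(2), it also gives a loop of almost complex structures on $U$. The obstructions to contracting this loop lie in the groups $H^j(U;\pi_{j+1}(\Gamma_{n+2}))$ with $j\leq 3$. They vanish by \eqref{Gamma} and because $H^1(U)=0$. Restricting to $N$, we see that the loop $\xi_t|_N$ is contractible in the space of almost contact structures.

Let $\psi_t$ be the Gray isotopy with $\psi_{t*}\xi_0=\xi_t$ and put $e_t=\psi_1\psi_t^{-1}|_N$. Then $e_t^*\xi_1=\xi_t|_N$, and $e_1$ is the inclusion. Lemma \ref{tube} gives a contact isotopy $\chi_t$ of $(\partial U,\xi_1)$ such that the contactomorphism $\chi_1\psi_1$ is the identity on a thin tube.

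This contactomorphism is isotopic to the identity, through $\psi_t$ followed by $\chi_t\psi_1$. On $Y$ the isotopy is a loop, homotopic to $\psi_t|_Y$ followed by $\psi_1\psi_t^{-1}|_Y$. The loop is contractible, because $\psi_{1-st}\psi_{(1-s)t}^{-1}$ is a homotopy with fixed endpoints from $\psi_1\psi_t^{-1}$ to $\psi_{1-t}$. We use the isotopy to extend $\chi_1\psi_1$ over a collar of $\partial U$, and extend by the identity over the rest of $U$. The last claim follows from the homotopy extension property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{replace}]
Since $\Lambda$ has finite holonomy, only finitely many flat bundles $V$ occur as $k$ varies. Choose $k_0\geq 3$ such that $1/k_0$ is smaller than all the corresponding numbers $\epsilon$ in Lemma \ref{Psi}. Let $k\geq k_0$ be admissible.

\smallskip
{\em Step 1: Cobordisms to a common contact manifold.} Let $D_i$ be the disc bundle of $E_k$ over $M_i$. Let $X_R$ and $D_R$ be the sphere and disc bundles over $R$. By Lemma \ref{thin},
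\[
X_k(M_i)=(\partial W_i\setminus\mathrm{int}\,N_{1/k})\cup X_R,\qquad D_i\cong W_i\cup_{N_{1/k}}D_R,
\]
where the gluing maps do not depend on $i$. The Weinstein handles of Lemma \ref{thickening} avoid $N$, so they can be attached to $X_k(M_i)$. We get a subcritical Weinstein cobordism $\mathcal{C}_i$ from $X_k(M_i)$ to
\[
X_i'=(\partial U\setminus\mathrm{int}\,N_{1/k},\xi_i)\cup X_R.
\]
For both $i$ the smooth manifold $D_i\cup\mathcal{C}_i$ is $Q=U\cup_{N_{1/k}}D_R$. It deformation retracts onto $U\cup_YR\simeq\overline{Z}$. Since $1/k<\epsilon$, the map $\Psi$ extends by the identity to a diffeomorphism of $Q$. This diffeomorphism is homotopic to the identity and restricts to a contactomorphism $X_0'\to X_1'$.

We pull back the second decomposition by $\Psi$. The result is one manifold $Q\simeq\overline{Z}$, with contact boundary $X'$, and two decompositions $Q=D_i\cup\mathcal{C}_i$. The zero sections of $D_0$ and $D_1$ are homotopic to the two ends of $\overline{Z}$. By Lemma \ref{thickening}(2), the first Chern class of $X'$ is the restriction of $c_k$.

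\smallskip
{\em Step 2: Killing the additional homology.} Let $A$ be a subgroup as in the definition of admissibility, and let $A^\perp\subset H_2(Q)$ be its annihilator. The evaluation map $H_2(Q)\to\mathrm{Hom}(A,\Z)$ is an isomorphism on both subgroups $H_2(M_i)$. Hence
\[
H_2(Q)=H_2(M_0)\oplus A^\perp=H_2(M_1)\oplus A^\perp,
\]
and $c_k$ vanishes on $A^\perp$.

The manifold $Q$ is simply-connected, has dimension at least eight and has handles of index at most four. Therefore $(Q,X')$ is 3-connected, and generators of $A^\perp$ can be represented by disjoint embedded 2-spheres in $X'$. The first Chern class vanishes on these spheres. So their normal bundles are trivial, and the almost complex structure extends over 3-handles attached along them. Call the resulting manifold $Q'$.

Both maps $H_2(M_i)\to H_2(Q')$ are now isomorphisms. Up to homotopy, $Q'$ is obtained from either $M_i$ by attaching cells of dimension at most three. Thus both maps $H_4(M_i)\to H_4(Q')$ are isomorphisms, and $H_3(Q')\cong H_3(Q',M_0)$ is free. The Hurewicz map $\pi_3(Q')\to H_3(Q')$ is surjective and $(Q',\partial Q')$ is again 3-connected. We can therefore represent a basis of $H_3(Q')$ by disjoint embedded 3-spheres in $\partial Q'$. Their normal bundles are trivial, and by \eqref{Gamma} the almost complex structure extends over 4-handles attached along them. For the resulting manifold $Q''$, both inclusions $M_i\to Q''$ are homology equivalences.

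\smallskip
{\em Step 3: Two flexible $h$-cobordisms.} The cobordism $\mathcal{D}=Q''\setminus\mathrm{int}\,Q$ is almost complex and has handles of index three and four, where $4\leq n+2$. By Theorem \ref{CE}(1) it is a flexible Weinstein cobordism from $X'$ to some contact manifold $X''$. Then
\[
\mathcal{C}_i\cup\mathcal{D}=Q''\setminus\mathrm{int}\,D_i
\]
is a flexible Weinstein cobordism from $X_k(M_i)$ to $X''$. This cobordism and its two ends are simply-connected, and its homology relative to $X_k(M_i)$ is $H_*(Q'',D_i)=0$. By the $h$-cobordism theorem it is diffeomorphic to a product. Theorem \ref{CE}(3) gives $X_k(M_0)\cong X''\cong X_k(M_1)$.
\end{proof}

\section{The construction for symplectic 4-manifolds}\label{sect four}

In this section we prove the main result.

\begin{thm}\label{main}
Let $(M_0,\omega_0)$ and $(M_1,\omega_1)$ be closed simply-connected symplectic 4-manifolds with integral symplectic classes and canonical classes $K_0,K_1$. Suppose that there is an isometry $\theta\colon H^2(M_0)\to H^2(M_1)$ with $\theta[\omega_0]=[\omega_1]$ and $\theta K_0=K_1$, and let $n\geq 2$. Then $X_k(M_0)$ and $X_k(M_1)$ are contactomorphic for all sufficiently large $k$.
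\end{thm}

By Theorem \ref{replace} it suffices to relate $M_0$ and $M_1$ by a replacement for which every $k$ is admissible. We use Giroux's refinement \cite{Gi} of Donaldson's theorem \cite{Do}.

\begin{thm}\label{Giroux}
Let $(M,\omega)$ be a closed integral symplectic manifold. For every sufficiently large integer $d$ there is a Weinstein domain $(\widehat{F},\lambda)$, whose Reeb flow on the boundary is a free circle action of period $1/d$, such that $(M,\omega)$ is obtained from $\widehat{F}$ by collapsing the Reeb orbits. The image $C$ of the boundary is a symplectic submanifold Poincar\'e dual to $d[\omega]$.
\end{thm}

Suppose that $M$ is a simply-connected 4-manifold. The surface $C$ is connected, because the boundary of a connected 4-dimensional Weinstein domain is connected. Hence $H_1(M\setminus C)$ is generated by a meridian. The flat connection $\nabla+2\pi i\lambda$ has holonomy $e^{\pm 2\pi i/d}$ around this meridian, so $L^d$ has a parallel unit section $s$ over $M\setminus C$. The limit of $s$ along $C$ identifies $\partial\widehat{F}$ with the unit circle bundle of $L^d|_C$, and identifies $\lambda$ with a fixed multiple of the connection form. In particular, the normal bundle of $C$ is $L^d|_C$.

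Let $R\subset M$ be the image of a thin Liouville collar of $\partial\widehat{F}$ and let $F$ be the closure of its complement. Once the width of the collar is fixed, the manifold $R$ and the restrictions of $\omega,\lambda,L,\nabla$ and $s$ to it are determined by the bundle with connection $L|_C$.

We now return to $M_0$ and $M_1$. We use $\theta$ to identify their second cohomology groups with one lattice $H$ and write
\[
a=[\omega_i],\qquad \kappa=c_1(M_i)=-K_i.
\]
After dividing both forms by the same integer we can assume that $a$ is indivisible. Then there are arbitrarily large $d$ for which
\[
\eta=\kappa-da
\]
is not divisible by two. We fix such a $d$ for which Theorem \ref{Giroux} applies to both manifolds. The surfaces $C_0$ and $C_1$ have the same Euler characteristic $d\,\eta\cdot a$, which we can assume to be negative. Write $\eta=m\eta_0$, where $\eta_0$ is indivisible and $m$ is odd.

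Let $T$ be the torus $\mathrm{Hom}(H,S^1)$. We split it as $S^1\times T'$ so that the character $\eta_0$ is the first projection. For a principal $T$-bundle $P$ and $x\in H$, let $P(x)$ be the associated line bundle.

\begin{defn}
An {\em $x$-structure} on an oriented manifold consists of a principal $T$-bundle $P$, a $\mathrm{spin}^c$ structure and an isomorphism of its determinant line bundle with $P(x)$.
\end{defn}

Let $P_i\to M_i$ be the $T$-bundle with $c_1(P_i(x))=x$ for all $x\in H$. Together with the canonical $\mathrm{spin}^c$ structure it defines a $\kappa$-structure on $M_i$, which is unique up to isomorphism. We identify $P_i(a)$ with $L_i$. Then adjunction gives an isomorphism $TC_i\cong P_i(\eta)|_{C_i}$.

\begin{lem}\label{match}
There is a symplectomorphism $R_0\to R_1$, covered by an isomorphism of $\kappa$-structures, which preserves the Liouville forms, the connections on $L_i$ and the sections $s_i$.
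\end{lem}

\begin{proof}
The bundle $P_i|_{C_i}$ consists of an $m$-th root of $TC_i$ and a $T'$-bundle. The $T'$-bundles are classified by the degrees $d\,x\cdot a$, which do not depend on $i$. Since $m$ is odd, the mapping class group of a closed surface of genus at least two acts transitively on the $m$-th roots of its tangent bundle \cite[Theorem 2.9]{RW}. Hence there is an orientation preserving diffeomorphism $g\colon C_0\to C_1$, covered by an isomorphism $\tilde{g}$ of $T$-bundles, such that the induced map on $P_i(\eta)$ is homotopic to $dg$. This property is unchanged by isotopies of $(g,\tilde{g})$.

The two surfaces have the same area. By Moser's theorem we can assume that $g$ is area preserving. Then $\nabla_0$ and $\tilde{g}^*\nabla_1$ differ by a closed 1-form on $C_0$. Consider the symplectic vector field dual to this form. The time-one map of its horizontal lift changes the connection by precisely this form, up to a sign which we can choose. After a further isotopy, $\tilde{g}$ therefore preserves the connections on $L_i|_{C_i}$.

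By the discussion after Theorem \ref{Giroux}, the map $\tilde{g}$ induces a symplectomorphism $R_0\to R_1$ which preserves $\lambda_i,L_i,\nabla_i$ and $s_i$. Since $R_i$ deformation retracts onto $C_i$ and $a$ is indivisible, the isomorphism of the $L_i$ extends to the $T$-bundles, in agreement with $\tilde{g}$. The symplectomorphism identifies the canonical $\mathrm{spin}^c$ structures. Along $C_i$ their determinant is $TC_i\otimes L_i^d$, so the two identifications with $P_i(\kappa)$ agree up to homotopy. After changing one of them by a homotopy they agree exactly.
\end{proof}

From now on we write $R$ for both neighbourhoods and $Y$ for the common boundary of $F_0$ and $F_1$.

\begin{lem}\label{bordism}
Every closed oriented 3-manifold with an $\eta$-structure bounds a compact oriented 4-manifold with an $\eta$-structure.
\end{lem}

\begin{proof}
Twisting the $\mathrm{spin}^c$ structure by $P(\eta_0)^{(m-1)/2}$ gives a bijection from $\eta_0$-structures to $\eta$-structures. An $\eta_0$-structure is the same as a $\mathrm{spin}^c$ structure together with a $T'$-bundle. Thus the relevant bordism group is $\Omega_3^{\mathrm{spin}^c}(BT')$. It vanishes by the Atiyah-Hirzebruch spectral sequence, because $\Omega_1^{\mathrm{spin}^c}=\Omega_3^{\mathrm{spin}^c}=0$ and the homology of $BT'$ is free and concentrated in even degrees.
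\end{proof}

\begin{lem}\label{Z}
There is a compact connected 5-manifold $Z$ with boundary $F_0\cup(Y\times I)\cup F_1$ such that:
\begin{enumerate}
\item The $\kappa$-structure on the boundary extends over $Z$.
\item The unit section $s$ of $P(da)$ on the boundary extends to a unit section over $Z$.
\item $\pi_1(Z)\cong\Z_d$ and both maps $\pi_1(F_i)\to\pi_1(Z)$ are surjective.
\end{enumerate}
\end{lem}

\begin{proof}
By Wall's theorem \cite{Wa1}, see also \cite{Kr}, there is an $h$-cobordism from $M_0$ to $M_1$ which induces $\theta$. The $\kappa$-structure of $M_0$ extends over it and restricts on $M_1$ to the given one. Attach $R\times I$ to the two copies of $R$ in the boundary, using Lemma \ref{match}. The resulting manifold has the required boundary and satisfies (1).

Extend $s$ to a section which is transverse to the zero section. Its zero set $\Sigma$ is a closed 3-manifold in the interior, with normal bundle $P(da)$. It therefore inherits an $\eta$-structure. By Lemma \ref{bordism} it bounds a 4-manifold $\Sigma'$ with an $\eta$-structure. The disc bundle of $P(da)$ over $\Sigma'$ has a $\kappa$-structure. Its boundary is the union of a tubular neighbourhood of $\Sigma$ and the circle bundle of $P(da)$ over $\Sigma'$. We replace the tubular neighbourhood by this circle bundle. The $\kappa$-structure extends, and $s$ extends by the tautological section. After discarding closed components we have a connected manifold which satisfies (1) and (2).

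Since $a$ is indivisible, the section $s$ reduces the structure group of $P$ to $\ker(da)$, which is the product of $\Z_d$ and a torus. We get a homomorphism from the fundamental group to $\Z_d$. It maps the meridian in each $F_i$ to a generator. Choose finitely many disjoint circles in the interior which generate the kernel. On each of them the reduced bundle is trivial. With a trivialization, the $\kappa$-structure near the circle is a spin structure, and for one of the two framings this spin structure extends over the surgery. Surgery on these circles gives (3) and preserves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be as in Lemma \ref{Z}. By \eqref{Gamma} the map $SO/U\to\CP^\infty$, which compares stable complex structures with $\mathrm{spin}^c$ structures, has a 5-connected fibre. Hence the $\mathrm{spin}^c$ structure on $Z$ comes from a stable complex structure which extends the given one on the boundary. Let $\Lambda$ be the bundle $P(a)$ with the flat connection for which $s$ is parallel. On $F_i$ this connection is $\nabla_i+2\pi i\lambda_i$. Thus $(F_0,F_1,Z,\Lambda)$ is a replacement which relates $M_0$ and $M_1$.

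The $\kappa$-structure extends over $\overline{Z}=Z\cup(R\times I)$. The subgroup
\[
A=\{c_1(P(x))\mid x\in H\}\subset H^2(\overline{Z})
\]
restricts isomorphically onto $H^2(M_0)$ and $H^2(M_1)$, and it contains $c_k=c_1(P(\kappa-nka))$. Hence every $k$ is admissible and Theorem \ref{replace} applies.
\end{proof}

\section{Applications}\label{sect applications}

In this section $n=2$. We begin with algebraic examples.

\begin{lem}\label{lattice}
Up to isometry there is only one pair consisting of a unimodular lattice of signature $(1,9)$ and an indivisible characteristic vector $f$ with $f^2=0$.
\end{lem}

\begin{proof}
Choose $e$ with $e\cdot f=1$. Then $e^2$ is odd, and after adding a multiple of $f$ we have $e^2=1$. The span of $e$ and $f$ is unimodular. Its orthogonal complement is even, unimodular and negative definite of rank eight, hence isomorphic to $-E_8$.
\end{proof}

\begin{cor}\label{sasaki}
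For every $l\geq 1$ there is a closed simply-connected contact 7-manifold with $l$ compatible regular Sasakian structures whose quotients are pairwise not symplectically deformation equivalent.
\end{cor}

\begin{proof}
For $0\leq j<l$ let $p=2^j+1$ and $q=2^{2l-1-j}+1$. The exponents have different parity, so $p$ and $q$ are coprime. Let $M_j$ be a Dolgachev surface $E(1)_{p,q}$ with irreducible fibres. It is simply-connected and projective with $p_g=0$. Its canonical class is
\[
K=(pq-p-q)f=(2^{2l-1}-1)f,
\]
where $f$ is indivisible and $pqf$ is the class of a fibre \cite{GS}. By Lemma \ref{lattice} we can identify the lattices $H^2(M_j)$ so that the classes $f$, and hence the canonical classes, agree.

Choose $e$ with $e\cdot f=1$. Since $p_g=0$, this class is algebraic on each $M_j$. It is positive on all fibres, so $e+tf$ is ample on every $M_j$ for large $t$. We choose K\"ahler forms in this class. By Theorem \ref{main} the manifolds $X_k(M_j)$ are contactomorphic for large $k$. They are regular Sasakian manifolds with quotients $M_j\times\CP^1$. By the theorem of Ruan and Tian \cite[Theorem 5.1]{RT}, products of simply-connected elliptic surfaces with $\CP^1$ are deformation equivalent only if the multiplicities $p,q$ agree.
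\end{proof}

\begin{ex}
The contact structure also does not detect the Kodaira dimension or the minimality of the 4-manifold. Let $M_0$ be the Barlow surface \cite{Ba} blown up in one point, with an integral K\"ahler form $\omega_0$, and let $M_1=E(1)_{2,3}$. Both canonical classes are indivisible of square zero, so Lemma \ref{lattice} gives an isometry with $\theta K_0=K_1$. The class $\theta[\omega_0]$ has positive square and pairs positively with $K_1$. On a minimal symplectic 4-manifold with $b_2^+=1$, every class in the forward cone is represented by a symplectic form with the given canonical class \cite{LL}. Hence $X_k(M_0)\cong X_k(M_1)$ for a suitable form $\omega_1$ and all large $k$.
\end{ex}

The bound on $k$ in Theorem \ref{main} depends on the pair of 4-manifolds. To get an infinite family we repeat a single replacement, given by Luttinger surgery \cite{ADK}.

Let $F_\delta=\{|p|\leq\delta\}\subset T^*T^2$ with $\lambda=p\,dq$ and $q\in\R^2/\Z^2$. After an exact perturbation of $\lambda$ near the zero section this is a Weinstein domain. On $\{p\neq 0\}$ consider the multivalued function $h(p)=p_1\arg(p)/2\pi$. Its gradient is well-defined modulo $\Z^2$, and
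\[
\psi(q,p)=(q+\mathrm{grad}\,h(p),p)
\]
preserves $\lambda$, because $h$ is homogeneous of degree one. Regluing $F_\delta$ by $\psi$ is Luttinger surgery in the direction of the $q_1$-circle.

The closed stably complex 4-manifold $F_\delta\cup_{\psi^{\pm1}}(-F_\delta)$ has signature zero and $c_2=0$, hence also $c_1^2=0$. It therefore bounds a stably complex 5-manifold $Z$, which we make simply-connected by surgery. With the trivial flat line bundle we get two replacements $\mathcal{R}^\pm_\delta$.

\begin{lem}\label{family}
There is a sequence $M_0,M_1,M_2,\ldots$ of closed simply-connected integral symplectic 4-manifolds with $b_2^+=3$ and a number $\delta>0$ such that:
\begin{enumerate}
\item $M_j$ and $M_{j+1}$ are related by $\mathcal{R}^+_\delta\sqcup\mathcal{R}^-_\delta$ for all $j$.
\item There are arbitrarily large $k$ which are admissible for all of these pairs.
\item The largest absolute value of a Seiberg-Witten invariant of $M_j$ tends to infinity with $j$.
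\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be the surface of genus two with one boundary component, viewed as a neighbourhood of a chain of curves $\gamma_1,\ldots,\gamma_4$. Let $\tau_1,\ldots,\tau_4$ be the positive Dehn twists and set
\[
\phi_j=\tau_1\tau_2\tau_3\cdot\tau_3^j\tau_4\tau_3^{-j}.
\]
The last factor is the twist along $\tau_3^j(\gamma_4)$. This curve runs once over the band which is added to a neighbourhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. Hence $(S,\phi_j)$ is obtained from the disc by four Hopf plumbings, and it is the open book of a fibred knot $\mathcal{K}_j\subset S^3$.

Let $B$ be the action of $\tau_1\tau_2\tau_3$ on $H_1(S)$ and let $v=\gamma_4\pm j\gamma_3$ be the class of $\tau_3^j(\gamma_4)$. The trace of $\phi_j$ on $H_1(S)$ is $\mathrm{tr}\,B\pm Bv\cdot v$. This is a quadratic polynomial in $j$ with leading coefficient $\pm B\gamma_3\cdot\gamma_3=\pm1$. Thus one coefficient of the Alexander polynomial of $\mathcal{K}_j$ tends to infinity in absolute value.

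Let $M_0$ be the Fintushel-Stern knot surgery manifold $E(2)_{\mathcal{K}_0}$ with its usual symplectic form \cite{FS}, blown up in one point. It contains the product of $S^1$ with the mapping torus of $\phi_0$. In this product consider two Lagrangian tori $T_\pm=S^1\times\gamma_3$, lying in fibres on either side of the twist $\tau_4$. They are null-homologous, since $\gamma_3$ lies on a Seifert surface. We can therefore perturb and rescale the symplectic form to be integral while the tori stay Lagrangian. Pushing the tori off along small closed 1-forms, we make the holonomy of $L$ on them finite. After multiplying the form by a further integer, the holonomy is trivial. The tori then have disjoint neighbourhoods $F_\delta$ on which $L$ is trivial with $\nabla=d-2\pi i\lambda$.

Let $R$ be the complement of these neighbourhoods. Define $M_j$ by regluing one of them with $\psi^j$ and the other with $\psi^{-j}$, where the $q_1$-circle is $\gamma_3$. Since $\psi$ preserves $\lambda$, the symplectic form and $(L,\nabla)$ are reglued as well. Luttinger surgery on such a torus inserts a Dehn twist along $\gamma_3$ into the monodromy \cite[Section 2]{ADK}. With the right choice of signs we get
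\[
M_j\cong E(2)_{\mathcal{K}_j}\#\overline{\CP}{}^2.
\]
These manifolds are simply-connected, and (1) holds by construction. By \cite{FS} and the blow-up formula, their non-zero Seiberg-Witten invariants are, up to sign, the non-zero coefficients of the Alexander polynomials. This proves (3).

The cores of the reglued neighbourhoods are again null-homologous, so $H_2(R)\to H_2(M_j)$ is surjective. Its kernel is the radical of the intersection form of $R$. This identifies all the lattices $H^2(M_j)$ with each other. The classes $\kappa=c_1(M_j)$ and $a=[\omega_j]$ are determined on $R$, so they do not depend on $j$. The class $\kappa$ is indivisible because of the exceptional sphere, and it is not proportional to $a$ because $\kappa^2=-1$. In a suitable basis we have $\kappa=(1,0,\ldots,0)$ and $a=(u,w,0,\ldots,0)$ with $w\neq 0$. If $w$ divides $k$, then
\[
\kappa-2ka=(1-2ku,-2kw,0,\ldots,0)
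\]
is indivisible. Complete this class to a basis and represent the Poincar\'e duals of the other basis elements by cycles $z_r$ in $R$. On the cobordism $\overline{Z}$ from $M_j$ to $M_{j+1}$, the class $c_k$ and the duals of the relative cycles $z_r\times I$ restrict to this basis at both ends. They span a subgroup $A$ as required, which proves (2).
\end{proof}

\begin{cor}\label{infinite}
There is a closed simply-connected contact 7-manifold whose contact structure is defined by infinitely many regular contact forms with pairwise deformation inequivalent symplectic bases.
\end{cor}

\begin{proof}
Let $k_0$ be the integer which Theorem \ref{replace} assigns to the replacement in Lemma \ref{family}(1), and choose $k\geq k_0$ as in Lemma \ref{family}(2). Then $X_k(M_j)\cong X_k(M_{j+1})$ for all $j$. We pull back the Boothby-Wang forms to $X_k(M_0)$. Their bases are the products $M_j\times S^2$. By \cite{HW}, if two such products are deformation equivalent, then the Seiberg-Witten invariants of the 4-manifolds agree up to a homeomorphism. By Lemma \ref{family}(3) the products fall into infinitely many deformation classes.
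\end{proof}

\begin{rem}
Our proof gives no explicit bound for $k$, and we do not know whether Theorem \ref{main} holds for all $k\geq 1$. The case $n=1$ is that of the Boothby-Wang 5-manifolds studied in \cite{Ha}. There the submanifold $Y\subset\partial W$ has codimension two, where the analogue of Theorem \ref{Gromov} is false \cite{CaEt}. Our method does not decide whether a Boothby-Wang 5-manifold determines its base up to symplectomorphism.
\end{rem}

\end{document}
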